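\documentclass[preprint,amssymb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Single-particle Green's function of a Bose--Einstein condensate\\ from its density response at nonzero temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gavoret and Nozi\`eres showed that the single-particle Green's function and the density response of a Bose--Einstein condensate share the phonon pole at $T=0$. We extend this connection from the pole to the whole low-frequency spectrum at nonzero temperatures. We first derive an exact operator relation between the superfluid and total currents, in which the stress tensor does not appear. We then evaluate its remainder in the Landau--Khalatnikov theory. For $\omega,cq\ll T\ll mc^2$, the two normalized spectra differ by the factor $[(1+u)c^2q^2/(\omega^2+uc^2q^2)]^2$, where $c$ is the sound speed and $u$ the Gr\"uneisen parameter. The result holds at any interaction strength and for any phonon collision integral. It therefore covers the collisionless continuum, second sound, and the crossover between them. In the Hellinger distance, identifying the two spectra makes an error of order $T^2$, whereas the new relation has an error of at most order $T^4$. We also obtain a sum rule that gives the normal fraction from the density response, and a corresponding relation for the collisionless dilute gas beyond the phonon regime.
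\end{abstract}

\maketitle

\section{Introduction}

Adding a particle to a quantum fluid and modulating its density are different operations, and they usually reveal different spectra. A Bose--Einstein condensate (BEC) ties the two together. Gavoret and Nozi\`eres found that at $T=0$ both spectra are dominated at long wavelengths by a single phonon pole, located at the thermodynamic sound speed~\cite{GN}.

Watabe reformulated this theory in a matrix representation and studied nonzero temperatures with random phase approximations~\cite{Watabe}. The two peak positions agreed at very low temperatures, but their temperature dependence changed with the approximation. The extension of the exact theory to $T\neq0$, including second sound, was left there as a future problem.

A single pole no longer describes either spectrum at $T\neq0$. Thermal phonons produce a continuum when their collisions are rare, and second sound when they are frequent. The two functions still have common poles, but with different weights~\cite{GC,SK}. These weights have been calculated by solving the dynamics in a particular regime~\cite{HM,ANG}.

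We show that the relation between the two spectra can be found without solving the dynamics. Let $G_\perp$ be the transverse single-particle Green's function and $\chi$ the density response function. For $|\omega|,cq\ll T\ll mc^2$, our main result is
\begin{align}
{\rm Im}\,G_\perp(q,\omega)\simeq-\frac{n_0m^2\omega^2}{n^2q^4}
\left[\frac{(1+u)c^2q^2}{\omega^2+uc^2q^2}\right]^2{\rm Im}\,\chi(q,\omega).
\label{main}
\end{align}
Here $m$ is the atomic mass, $n$ the density, $n_0$ the condensate density, and $u=d\ln c/d\ln n$, which we assume to be positive. One has $u=1/2$ in a dilute gas and $u\simeq2.84$ in liquid $^4$He~\cite{Abraham}. The bracket equals unity at $\omega=cq$, where the Gavoret--Nozi\`eres ratio of residues is recovered. No collision rate appears in Eq.~\eqref{main} or in its error bound.

Section~\ref{sec2} defines the correlation functions, and Sec.~\ref{sec3} derives an exact relation between them. Section~\ref{sec4} estimates the remainder in the quasiparticle theory of Landau and Khalatnikov, which gives Eq.~\eqref{main}. Earlier work is compared in Sec.~\ref{sec5}. Section~\ref{sec6} treats the dilute gas, and Sec.~\ref{sec7} discusses spectral weights. Our units are $\hbar=k_{\rm B}=1$, and the volume is unity.

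\section{Correlation functions}\label{sec2}

We consider a uniform three-dimensional Bose fluid with a short-range isotropic pair interaction and grand-canonical Hamiltonian $\mathcal H$. Averages refer to the symmetry-broken equilibrium state with $\langle\hat\Psi\rangle=\sqrt{n_0}$. Operators are Fourier components at a wave vector ${\bf q}\neq0$ along the $z$ axis, and currents are longitudinal.

The transverse Green's function $G_\perp=-(G_{11}+G_{22}-G_{12}-G_{21})/4$ is the susceptibility of $Y=(a_{\bf q}-a^\dag_{-\bf q})/2i$. It carries the leading infrared singularity of $G_{11}$, since the longitudinal part diverges more weakly~\cite{NN}. The superfluid velocity operator is
\begin{align}
v=\frac{iq}{m\sqrt{n_0}}\,Y .
\end{align}
We write $\hat\rho$ for the mass density operator, $j$ for the mass current, and $\rho=mn$.

We use the Kubo product and the Liouville operator~\cite{Mori,Forster},
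\begin{align}
(A,B)=\int_0^{1/T}d\tau\,\langle B(\tau)A^\dag\rangle,\qquad WA=\frac{[A,\mathcal H]}{q}.
\end{align}
The operator $W$ is Hermitian in this product, and $q(A,WB)=\langle[B,A^\dag]\rangle$. In terms of eigenstates with energies $\mathcal H_a$ and Gibbs weights $p_a$, the spectral density of $A$ is
\begin{align}
|A|_\omega^2=\sum_{a,b}\frac{p_a-p_b}{\mathcal H_b-\mathcal H_a}\,|A_{ab}|^2\,
\delta(\omega-\mathcal H_b+\mathcal H_a).
\end{align}
This quadratic form is nonnegative, so $|A|_\omega$ obeys the triangle inequality at each frequency. For a discrete line, such statements apply to its weight. With $w=\omega/q$, we also have
\begin{align}
|f(W)A|_\omega=|f(w)|\,|A|_\omega,\qquad
\|A\|^2\equiv(A,A)=\int d\omega\,|A|_\omega^2 .
\label{rules}
\end{align}

The continuity equation reads $W\hat\rho=j$. The commutators $\langle[j,\hat\rho^\dag]\rangle=q\rho$ and $\langle[\hat\rho,v^\dag]\rangle=q$ then give the $f$-sum rule $(j,j)=\rho$ and the Bogoliubov sum rule $(v,j)=1$. We define
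\begin{align}
\rho_{\rm s}=\frac{1}{(v,v)}=\frac{m^2n_0}{q^2G_\perp(q,0)},\qquad \rho_{\rm n}=\rho-\rho_{\rm s}.
\end{align}
By the Josephson relation, $\rho_{\rm s}$ tends to the superfluid density as $q\to0$~\cite{Josephson}. The currents $j_{\rm s}=\rho_{\rm s}v$ and $j_{\rm n}=j-j_{\rm s}$ satisfy
\begin{align}
(j_{\rm s},j_{\rm s})=(j_{\rm s},j)=\rho_{\rm s},\qquad (j_{\rm n},j_{\rm n})=\rho_{\rm n}.
\label{gram}
\end{align}

The two spectra to be compared are
\begin{align}
\sigma_G(\omega)&=\frac{|j_{\rm s}|_\omega^2}{\rho_{\rm s}}
=\frac{{\rm Im}\,G_\perp(q,\omega)}{\pi\omega\,G_\perp(q,0)},
\label{sG}\\
\sigma_\chi(\omega)&=\frac{|j|_\omega^2}{\rho}
=-\frac{m\omega}{\pi nq^2}\,{\rm Im}\,\chi(q,\omega).
\label{schi}
\end{align}
Both are even probability densities. The Gavoret--Nozi\`eres result says that at $T=0$ and small $q$ both reduce to $[\delta(\omega-cq)+\delta(\omega+cq)]/2$.

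\section{Relation between the superfluid and total currents}\label{sec3}

Let $e$ be the density of $\mathcal H$. We use three exact equations of motion,
\begin{align}
W\hat\rho=j,\qquad We=Q,\qquad Wv=\hat\mu .
\label{eom}
\end{align}
The second defines the heat current $Q$. The third is the Josephson equation, and defines the fluctuation $\hat\mu$ of the chemical potential per unit mass. We separate from $\hat\mu$ and $Q$ their projections on the conserved densities:
\begin{align}
\hat\mu=\mu_\rho\hat\rho+\mu_e e+\mu',\qquad Q=\lambda j_{\rm n}+Q' .
\label{split}
\end{align}
For any real constants $\mu_\rho$, $\mu_e$ and $\lambda$, these equations define the remainders $\mu'$ and $Q'$. We choose the long-wavelength projection coefficients, which are thermodynamic quantities (Appendix~\ref{appA}).

Applying $W$ to the Josephson equation gives
\begin{align}
W^2v=\mu_\rho j+\mu_e\lambda(j-j_{\rm s})+\mu_eQ'+W\mu' .
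\end{align}
After multiplication by $\rho_{\rm s}$, this becomes
\begin{align}
(W^2+b)\,j_{\rm s}=(c_4^2+b)\,j+r,\qquad r=\rho_{\rm s}(\mu_eQ'+W\mu'),
\label{closure}
\end{align}
where $c_4^2=\rho_{\rm s}\mu_\rho$ and $b=\rho_{\rm s}\mu_e\lambda$. In terms of the entropy per unit volume $s$,
\begin{align}
c_4^2=\rho_{\rm s}\left.\frac{\partial\mu}{\partial\rho}\right|_s,\qquad
b=\frac{\rho_{\rm s}s}{\rho_{\rm n}}\left.\frac{\partial T}{\partial\rho}\right|_s
\qquad(q\to0).
\label{thermo}
\end{align}
Thus $c_4$ is the speed of fourth sound. We have not used the equation of motion for $j$. The stress tensor, which carries the viscous damping, is therefore absent from Eq.~\eqref{closure}.

The triangle inequality gives, at every frequency,
\begin{align}
\left|\,|w^2+b|\sqrt{\rho_{\rm s}\sigma_G}-|c_4^2+b|\sqrt{\rho\,\sigma_\chi}\,\right|\le|r|_\omega .
\label{pointwise}
\end{align}
From now on we take $b>0$, as is the case in Secs.~\ref{sec4} and \ref{sec6}, and define
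\begin{align}
R(w)=\frac{c_4^2+b}{w^2+b},\qquad D=\frac{\|(W^2+b)^{-1}r\|}{\sqrt{\rho_{\rm s}}}.
\label{RD}
\end{align}
We divide Eq.~\eqref{pointwise} by $\sqrt{\rho_{\rm s}}(w^2+b)$, square, and integrate. This bounds the Hellinger distance between $\sigma_G$ and $(\rho/\rho_{\rm s})R^2\sigma_\chi$:
\begin{align}
\left[\int d\omega\left(\sqrt{\sigma_G}-\sqrt{\rho/\rho_{\rm s}}\,R\sqrt{\sigma_\chi}\right)^2\right]^{1/2}\le D .
\label{hell}
\end{align}
Since $1/(w^2+b)\le1/b$ and $|w|/(w^2+b)\le1/(2\sqrt b)$, we have
\begin{align}
D\le\frac{\|Q'\|}{\lambda\sqrt{\rho_{\rm s}}}+\frac12\sqrt{\frac{\rho_{\rm s}}{b}}\,\|\mu'\| .
\label{static}
\end{align}
Equations~\eqref{pointwise}--\eqref{static} involve no approximation. They remain true if all integrals are restricted to a common frequency interval. The right-hand side of Eq.~\eqref{static} contains only the total weights of $Q'$ and $\mu'$ in that interval. We need not know how collisions distribute those weights.

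When $r=0$, the real part of the Green's function is determined as well (Appendix~\ref{appB}):
\begin{align}
G_\perp(q,\omega)=\frac{m^2n_0}{\rho_{\rm s}q^2}\,
\frac{b^2-c_4^2w^2-(m^2/\rho_{\rm s})(c_4^2+b)^2w^2\chi(q,\omega)}{(w^2+b)^2}.
\label{full}
\end{align}

\section{Low-energy behavior of correlation functions at $T\neq0$}\label{sec4}

For $T\ll mc^2$, the thermal excitations form a dilute gas of phonons, whatever the strength of the atomic interaction. In liquid $^4$He we also require that rotons be frozen out. The Landau--Khalatnikov theory~\cite{Khalatnikov} describes this regime by the energy density
\begin{align}
\mathcal E=\mathcal E_0(\rho)+\frac12\rho v^2+\sum_{\bf k}[E_k(\rho)+k_zv]\,n_{\bf k},
\end{align}
with $j=\partial\mathcal E/\partial v$ and $\mu=\partial\mathcal E/\partial\rho$. Here $\mathcal E_0$ and $E_k$ are the exact ground-state energy density and phonon spectrum, so that $\mathcal E_0''=c^2/\rho$. The occupations $n_{\bf k}$ obey a Boltzmann equation.

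We make the standard assumption that this theory gives the correlation functions for $|\omega|,cq\ll T$, with static products fixed by the second variation of the free energy. This is the only physical input added to Sec.~\ref{sec3}. Frequency integrals below refer to this kinetic range. They exclude the multiparticle background at higher frequencies, and corrections that vanish with $cq/T$ are omitted.

Let $F_k=-\partial n_{\rm B}(E_k)/\partial E_k$, where $n_{\rm B}$ is the Bose function, and let $E_k'=\partial E_k/\partial\rho$. We parametrize a fluctuation by
\begin{align}
\delta n_{\bf k}=F_k\,(h_{\bf k}-E_k'\hat\rho-k_zv).
\end{align}
The linearized Boltzmann equation then reads
\begin{align}
\partial_t\delta n_{\bf k}+iq\frac{\partial E_k}{\partial k_z}F_kh_{\bf k}=I_{\bf k}.
\label{boltz}
\end{align}
The only property of the collision integral that we use is energy conservation, $\sum_{\bf k}E_kI_{\bf k}=0$.

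Twice the second-order change of $\mathcal E-Ts-\mu\rho$ is
\begin{align}
&\mathcal E_{\rho\rho}\hat\rho^2+\rho v^2
+\sum_{\bf k}\left[2(E_k'\hat\rho+k_zv)\delta n_{\bf k}+\frac{\delta n_{\bf k}^2}{F_k}\right]
\nonumber\\
&\qquad=\alpha\hat\rho^2+(\rho-\rho_{\rm n})v^2+\sum_{\bf k}F_kh_{\bf k}^2 ,
\end{align}
where $\mathcal E_{\rho\rho}=\partial^2\mathcal E/\partial\rho^2$, $\alpha=\mathcal E_{\rho\rho}-\sum_{\bf k}F_kE_k'^2$, and $\rho_{\rm n}=\sum_{\bf k}F_kk_z^2$. The variables $\hat\rho$, $v$ and $h_{\bf k}$ are thus mutually orthogonal, and
\begin{align}
\Bigl\|\sum_{\bf k}F_kf_{\bf k}h_{\bf k}\Bigr\|^2=\sum_{\bf k}F_kf_{\bf k}^2
\label{norm}
\end{align}
for any real $f_{\bf k}$.

The operators in Eq.~\eqref{split} take the forms
\begin{align}
j_{\rm n}&=\sum_{\bf k}F_kk_zh_{\bf k},&
Q&=\sum_{\bf k}F_kk_zy_kh_{\bf k},
\nonumber\\
e&=\sum_{\bf k}F_kE_k(h_{\bf k}-E_k'\hat\rho),&
\hat\mu&=\alpha\hat\rho+\sum_{\bf k}F_kE_k'h_{\bf k},
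\end{align}
where $y_k=(E_k/k)\,dE_k/dk$. The expression for $Q$ follows by multiplying Eq.~\eqref{boltz} by $E_k$ and summing. The projection coefficients are
\begin{align}
\lambda=\frac{\sum F_kk^2y_k}{\sum F_kk^2},\qquad
\mu_e=\frac{\sum F_kE_kE_k'}{\sum F_kE_k^2},\qquad
\mu_\rho=\alpha+\mu_e\sum F_kE_kE_k' .
\label{coef}
\end{align}
Equation~\eqref{norm} then gives
\begin{align}
\|Q'\|^2=\sum_{\bf k}F_kk_z^2(y_k-\lambda)^2,\qquad
\|\mu'\|^2=\sum_{\bf k}F_kE_k^2\left(\frac{E_k'}{E_k}-\mu_e\right)^2 .
\label{variances}
\end{align}

For the linear spectrum $E_k=ck$, we have $y_k=c^2$ and $E_k'/E_k=u/\rho$ for every $k$. Both variances vanish, and so does $r$. Physically, the heat current of any phonon distribution is $c^2$ times its momentum, and its shift of the chemical potential is $u/\rho$ times its energy. Consequently,
\begin{align}
\sigma_G(\omega)=\frac{\rho}{\rho_{\rm s}}R(w)^2\sigma_\chi(\omega)
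\label{identity}
\end{align}
and Eq.~\eqref{full} hold at every frequency and for every collision integral, with $b=uc^2\rho_{\rm s}/\rho$. Appendix~\ref{appD} exhibits the same cancellation without a kinetic equation.

The actual spectrum is curved, $E_k=ck[1+\gamma(\rho)k^2+o(k^2)]$, where $\gamma$ may have either sign. Evaluating Eq.~\eqref{variances} to leading order in $T$ (Appendix~\ref{appC}), we obtain
\begin{align}
D\le\sqrt{\frac{\rho_{\rm n}}{\rho}}\left(\frac Tc\right)^2
\left[\frac{8\sqrt6\,\pi^2}{7}\left(4|\gamma|+\frac{\sqrt3}{2\sqrt u}\,\rho\left|\frac{d\gamma}{d\rho}\right|\right)+o(1)\right],
\label{bound}
\end{align}
where $\rho_{\rm n}\simeq2\pi^2T^4/(45c^5)$. Hence $D=O(T^4)$, uniformly in the collision integral.

Appendix~\ref{appC} also shows that $\sqrt{\rho/\rho_{\rm s}}\,R$ may be replaced by
\begin{align}
R_0=\frac{1+u}{x^2+u},\qquad x=\frac{\omega}{cq},
\end{align}
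at the cost of a further error of order $T^4$. We arrive at
\begin{align}
\left[\int d\omega\left(\sqrt{\sigma_G}-R_0\sqrt{\sigma_\chi}\right)^2\right]^{1/2}=O(T^4).
\label{precise}
\end{align}
With the definitions \eqref{sG} and \eqref{schi}, this is the precise meaning of Eq.~\eqref{main}. In any frequency interval, the square roots of the weights of $\sigma_G$ and $R_0^2\sigma_\chi$ differ by $O(T^4)$. A thermal feature whose weight is of order $\rho_{\rm n}/\rho\propto T^4$ is therefore reproduced with a relative error $O(T^2)$.

\section{Earlier studies of sound modes at nonzero temperatures}\label{sec5}

The dielectric formalism shows that the condensate gives the single-particle and density functions common poles at nonzero temperatures~\cite{GC,SK}. Their weights involve proper self-energies and vertices, which have to be approximated. Mixed particle--density sum rules give exact information on frequency moments~\cite{Wagner,Stringari}, but do not determine line shapes.

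The closest earlier work concerns the hydrodynamic limit. Hohenberg and Martin related the Green's function to the correlation of the superfluid velocity, derived the static sum rules used above, and calculated the correlation functions from the two-fluid equations~\cite{HM}. The weights of first and second sound were studied for the density response by Hu {\it et al.}~\cite{Hu}. Arahata, Nikuni and Griffin compared them with the single-particle weights~\cite{ANG}. In nondissipative two-fluid hydrodynamics $Q'=\mu'=0$ at all temperatures, and Eq.~\eqref{identity} only restates that theory. What we add is its validity for phonons without local equilibrium, together with an error bound.

Collisionless sound in the phonon gas was treated by Andreev and Khalatnikov~\cite{AK}. Derezi\'nski and Pettinari recently obtained the damping rates at weak coupling from the Liouville operator and from the one-body Green's function~\cite{DP}. It is also known that linear phonons give no thermal conductivity~\cite{Khalatnikov,Braby} and no bulk viscosity~\cite{Escobedo}. The vanishing of Eq.~\eqref{variances} has the same origin. To our knowledge, it has not previously been used to relate the single-particle and density spectra.

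\section{Dilute gas in the collisionless regime}\label{sec6}

The calculations of Ref.~\cite{Watabe} are collisionless and use the gas parameter $an^{1/3}=10^{-2}$. With $g=4\pi a/m$, this gives $gn\simeq0.04\,T_{\rm c}^0$, where $T_{\rm c}^0$ is the critical temperature of the ideal gas. Most temperatures studied there thus lie above the phonon regime.

We treat this range with the kinetic equation \eqref{boltz} at $I_{\bf k}=0$ and the Bogoliubov--Popov spectrum $E_k^2=\varepsilon_k(\varepsilon_k+2gn_0)$, where $\varepsilon_k=k^2/2m$. We require $q\ll mc$ and stay outside the critical region, so that $aT/c\ll1$. To leading order, $\rho_{\rm s}=mn_0$, $c^2=gn_0/m$, $\mathcal E_{\rho\rho}=g/m^2$, and $E_k'=g\varepsilon_k/(mE_k)$.

Applying $W$ to $\hat\mu=\mathcal E_{\rho\rho}\hat\rho+\sum_{\bf k}E_k'\delta n_{\bf k}$ and using Eq.~\eqref{boltz}, we find
\begin{align}
W^2j_{\rm s}=c^2j+c^2\sum_{\bf k}F_kk_zu_kh_{\bf k},\qquad
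u_k=\frac{\varepsilon_k+gn_0}{\varepsilon_k+2gn_0}.
\end{align}
For any constant $\bar u>0$, this has the form of Eq.~\eqref{closure} with $c_4^2\to c^2$, $b\to\bar uc^2$, and $r=c^2\sum_{\bf k}F_kk_z(u_k-\bar u)h_{\bf k}$. Equation~\eqref{hell} therefore holds with
\begin{align}
R=\frac{1+\bar u}{x^2+\bar u},\qquad
D^2\le\frac{\rho_{\rm n}}{\rho_{\rm s}}\,\frac{\langle(u_k-\bar u)^2\rangle_{\rm n}}{\bar u^2},
\label{dilute}
\end{align}
where $\langle\cdots\rangle_{\rm n}$ is the average with weight $F_kk^2$.

We first choose $\bar u=\langle u_k\rangle_{\rm n}$. Since $(u_k-\frac12)(1-u_k)\ge0$, we have $\langle u_k^2\rangle_{\rm n}\le(3\bar u-1)/2$. The last factor in Eq.~\eqref{dilute} is then at most $3/(2\bar u)-1/(2\bar u^2)-1\le1/8$. At every temperature in this regime,
\begin{align}
D^2\le\frac{\rho_{\rm n}}{8\rho_{\rm s}}.
\end{align}

For $T\gg gn_0$ we choose $\bar u=1$. Using $F_k\le T/E_k^2$ and $\sum_{\bf k}(\varepsilon_k+2gn_0)^{-3}=1/(32\pi c^3)$, we obtain
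\begin{align}
D^2\le\frac{2mT(gn_0)^2}{3\rho_{\rm s}}\sum_{\bf k}\frac{1}{(\varepsilon_k+2gn_0)^3}=\frac{aT}{12c}.
\label{highT}
\end{align}
At fixed $T/T_{\rm c}^0<1$, this bound vanishes as $(na^3)^{1/6}$ while the normal fraction stays finite. The choice $\bar u=1$ with $r=0$ is the long-wavelength condensate equation of the Hartree--Fock random phase approximation~\cite{MT}. Equation~\eqref{highT} bounds the correction to it from the Bogoliubov spectrum of the thermal cloud.

\section{Weights in the density and single-particle spectra}\label{sec7}

We first determine how far the two spectra are from being equal. The unit vectors $A=j_{\rm s}/\sqrt{\rho_{\rm s}}$ and $B=j/\sqrt\rho$ have spectral densities $\sigma_G$ and $\sigma_\chi$. By Eq.~\eqref{gram}, their distance is
\begin{align}
\Delta_0=\|A-B\|=\left(2-2\sqrt{\rho_{\rm s}/\rho}\right)^{1/2}.
\end{align}
Equation~\eqref{closure} gives $A=\sqrt{\rho/\rho_{\rm s}}\,R(W)B+C$ with $\|C\|=D$. Because $R$ is positive,
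\begin{align}
\bigl||A|_\omega-|B|_\omega\bigr|\le|A-B|_\omega
&\le\left|\sqrt{\rho/\rho_{\rm s}}\,R-1\right||B|_\omega+|C|_\omega
\nonumber\\
&\le\bigl||A|_\omega-|B|_\omega\bigr|+2|C|_\omega .
\end{align}
Integration yields
\begin{align}
\Delta_0-2D\le\left[\int d\omega\,(\sqrt{\sigma_G}-\sqrt{\sigma_\chi})^2\right]^{1/2}\le\Delta_0 .
\end{align}
In the phonon regime, the distance between the two spectra is thus $\sqrt{\rho_{\rm n}/\rho}\,[1+O(T^2)]$ at every collision rate. The zero-temperature identification $\sigma_G=\sigma_\chi$ fails at order $T^2$, and the factor $R_0$ in Eq.~\eqref{precise} removes this entire leading error.

Next, Eq.~\eqref{closure} can be written as $j_{\rm n}=[1-R(W)]j-(W^2+b)^{-1}r$. Taking norms gives
\begin{align}
\left|\left[\int d\omega\,(1-R)^2\sigma_\chi\right]^{1/2}-\sqrt{\frac{\rho_{\rm n}}{\rho}}\right|
\le\sqrt{\frac{\rho_{\rm s}}{\rho}}\,D .
\label{sumgen}
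\end{align}
In the phonon regime this becomes the sum rule
\begin{align}
\frac{\rho_{\rm n}}{\rho}=[1+O(T^2)]\int d\omega
\left(\frac{\omega^2-c^2q^2}{\omega^2+uc^2q^2}\right)^2\sigma_\chi(\omega).
\label{sum}
\end{align}
The normal density, usually obtained from the transverse current response, is thereby fixed by the density response together with $c$ and $u$. We check these results in two opposite limits.

In the hydrodynamic limit, the two-fluid density response has poles at speeds $u_1$ and $u_2$. They satisfy $u_1^2+u_2^2=v_0^2+c_S^2$ and $u_1^2u_2^2=v_0^2c_T^2$, and second sound has the weight $Z_\chi=(v_0^2-u_2^2)/(u_1^2-u_2^2)$~\cite{Hu}. Here $c_S$ and $c_T$ are the adiabatic and isothermal sound speeds, and $v_0^2\simeq c^2/3$ for phonons. The phonon pressure is $(u+\frac13)$ times the phonon energy, and the heat capacity per unit volume is $3c^2\rho_{\rm n}/T$. Hence $c_S^2/c_T^2-1\simeq(1+3u)^2\rho_{\rm n}/(3\rho)$, and
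\begin{align}
Z_\chi\simeq\frac34\left(\frac{c_S^2}{c_T^2}-1\right)=\frac{(1+3u)^2}{4}\frac{\rho_{\rm n}}{\rho}.
\end{align}
At $x^2=1/3$ we have $(1-R_0)^2=4/(1+3u)^2$, so second sound exhausts Eq.~\eqref{sum}. Its single-particle weight is $Z_G=R_0^2Z_\chi=9(1+u)^2\rho_{\rm n}/(4\rho)$. The ratio $Z_G/Z_\chi$ is $3.24$ in the dilute gas and about $1.46$ in liquid $^4$He.

In the collisionless limit, we work to first order in $\rho_{\rm n}/\rho$ and away from $|x|=1$. Freely moving phonons with $k_z/k=x$ produce an energy fluctuation $\epsilon$ and a momentum fluctuation $x\epsilon/c$ at $\omega=cqx$. The total weight of $\epsilon$ is $\sum_{\bf k}F_kE_k^2=3c^2\rho_{\rm n}$, spread uniformly over $-1<x<1$. The continuity and Josephson equations read
\begin{align}
cx\hat\rho=j=\rho v+x\epsilon/c,\qquad cx\rho v=c^2\hat\rho+u\epsilon .
\end{align}
Solving them for $j$ and $v$ gives
\begin{align}
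\sigma_\chi\,d\omega=\frac{3\rho_{\rm n}}{2\rho}\frac{x^2(x^2+u)^2}{(1-x^2)^2}\,dx,\qquad
\sigma_G\,d\omega=\frac{3\rho_{\rm n}}{2\rho}\frac{x^2(1+u)^2}{(1-x^2)^2}\,dx .
\end{align}
The ratio is again $R_0^2$, and the continuum exhausts Eq.~\eqref{sum}. Near $x=1$, both expressions match the wing of a Lorentzian with weight $1/2$ and half-width $(3\pi/4)(1+u)^2cq\,\rho_{\rm n}/\rho$. For $u=1/2$ this is the known Landau damping rate $3\pi^3qT^4/(40mnc^4)$~\cite{HM,DP}.

The same relations constrain satellite peaks, such as those found in Ref.~\cite{Watabe}. Consider a pair of peaks at $\pm\omega$, separated from the main line, that survives in the kinetic limit with a weight large compared with $D^2$. Its weights in the two spectra must be in the ratio $(\rho/\rho_{\rm s})R^2$, and its density weight is limited by Eq.~\eqref{sumgen}. These conditions can be used to test approximations for the self-energy and the density vertex.

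\section{Conclusions}

We derived an exact relation between the superfluid and total currents of a BEC from mass conservation, energy conservation and the Josephson equation. Within the Landau--Khalatnikov theory, its remainder vanishes for linear phonons and is bounded by Eq.~\eqref{bound} for a curved spectrum. The density response then determines the transverse single-particle spectrum at any interaction strength, from the collisionless regime to second sound. The squared distance between the two spectra is the normal fraction to leading order, and the sum rule \eqref{sum} extracts this fraction from the density response.

The estimates of the remainder rest on the quasiparticle description, and we have not derived them rigorously from the microscopic Hamiltonian. They do not cover $cq\gtrsim T$, a significant roton population, or the critical region. The inequality \eqref{pointwise} remains valid in those cases, but its right-hand side need not be small.

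\appendix

\section{Thermodynamic coefficients}\label{appA}

As $q\to0$, the heat current obeys the sum rules $(Q,j)=Ts$ and $(Q,v)=0$~\cite{HM}. With Eq.~\eqref{gram}, the projection of $Q$ on $j$ and $v$ is therefore $\lambda j_{\rm n}$, where $\lambda=Ts/\rho_{\rm n}$.

The Hermiticity of $W$ gives $(\hat\mu,\hat\rho)=(v,j)=1$ and $(\hat\mu,e)=(v,Q)=0$. Hence $(\mu_\rho,\mu_e)$ is the first row of the inverse susceptibility matrix of $(\hat\rho,e)$. That susceptibility matrix maps $(\delta\mu,\delta T/T)$ to $(\delta\rho,T\delta s)$, so
\begin{align}
\mu_\rho=\left.\frac{\partial\mu}{\partial\rho}\right|_s,\qquad
\mu_e=\frac1T\left.\frac{\partial\mu}{\partial s}\right|_\rho
=\frac1T\left.\frac{\partial T}{\partial\rho}\right|_s .
\end{align}
These expressions give Eq.~\eqref{thermo}.

\section{Derivation of Eq.~(\ref{full})}\label{appB}

For $w$ in the upper half-plane, let $K_{AB}=(A,(W^2-w^2)^{-1}B)$. Since the diagonal spectral densities are even in $\omega$,
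\begin{align}
\chi=-\frac{K_{jj}}{m^2},\qquad
G_\perp=\frac{m^2n_0}{\rho_{\rm s}^2q^2}\left(\rho_{\rm s}+w^2K_{j_{\rm s}j_{\rm s}}\right).
\label{B1}
\end{align}
We insert $(c_4^2+b)j=(W^2+b)j_{\rm s}$ in the first argument of $K_{jj}$ and in the second argument of $K_{j_{\rm s}j}$. With Eq.~\eqref{gram}, this gives
\begin{align}
(c_4^2+b)K_{jj}&=\rho_{\rm s}+(w^2+b)K_{j_{\rm s}j},
\nonumber\\
(c_4^2+b)K_{j_{\rm s}j}&=\rho_{\rm s}+(w^2+b)K_{j_{\rm s}j_{\rm s}}.
\end{align}
It follows that $K_{j_{\rm s}j_{\rm s}}=R^2K_{jj}-\rho_{\rm s}(1+R)/(w^2+b)$. Substitution in Eq.~\eqref{B1} yields Eq.~\eqref{full}.

As a check, take $\rho_{\rm s}=\rho$, $c_4=c$ and $\chi=(n/m)/(w^2-c^2)$. The parameter $b$ cancels, and we recover the Gavoret--Nozi\`eres form $G_\perp=mn_0c^2/[n(c^2q^2-\omega^2)]$.

\section{Derivations of Eqs.~(\ref{bound}) and (\ref{precise})}\label{appC}

Assuming that the expansion of $E_k$ can be differentiated term by term, we have
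\begin{align}
y_k=c^2(1+4\gamma k^2)+o(k^2),\qquad
\frac{E_k'}{E_k}=\frac u\rho+\frac{d\gamma}{d\rho}k^2+o(k^2).
\end{align}
To leading order, both sums in Eq.~\eqref{variances} carry the weight $t^4e^t(e^t-1)^{-2}dt$, where $t=ck/T$. The integrals $\int_0^\infty t^le^t(e^t-1)^{-2}dt=l!\,\zeta(l)$ give $\langle t^2\rangle_{\rm n}=20\pi^2/7$ and $\langle t^4\rangle_{\rm n}=16\pi^4$. The standard deviation of $k^2$ is therefore
\begin{align}
\kappa=\frac{8\sqrt6\,\pi^2}{7}\left(\frac Tc\right)^2 .
\end{align}
Since $\sum F_kk_z^2=\rho_{\rm n}$ and $\sum F_kE_k^2\simeq3c^2\rho_{\rm n}$, we find
\begin{align}
\|Q'\|\simeq4c^2|\gamma|\kappa\sqrt{\rho_{\rm n}},\qquad
\|\mu'\|\simeq c\left|\frac{d\gamma}{d\rho}\right|\kappa\sqrt{3\rho_{\rm n}} .
\end{align}
Inserting these in Eq.~\eqref{static}, with $\lambda\simeq c^2$ and $b\simeq uc^2$, gives Eq.~\eqref{bound}.

Equation~\eqref{coef} implies $c_4^2=c^2+O(T^4)$ and $b=uc^2+O(T^2)$. The definitions of $R$ and $R_0$ give the identity
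\begin{align}
R-R_0=\frac{c_4^2-c^2+(1-R)(b-uc^2)}{w^2+uc^2}.
\end{align}
By Eq.~\eqref{sumgen}, $\|[1-R(W)]j\|=O(T^2)$. It follows that $\|(R-R_0)j\|=O(T^4)$. Also $\rho/\rho_{\rm s}=1+O(T^4)$, and $R$ is bounded. The triangle inequality applied to Eq.~\eqref{hell} now gives Eq.~\eqref{precise}. The same estimate turns Eq.~\eqref{sumgen} into Eq.~\eqref{sum}.

\section{The remainder in quantum hydrodynamics}\label{appD}

Landau's hydrodynamic Hamiltonian has the density $(\rho+\hat\rho){\bf v}^2/2+\mathcal E_0(\rho+\hat\rho)$, with ${\bf v}=\nabla\phi$. Let $e_{\rm K}=\rho{\bf v}^2/2$ and $e_{\rm P}=c^2\hat\rho^2/(2\rho)$. Using $\mathcal E_0'''=(2u-1)c^2/\rho^2$, we have, through second order in the fields,
\begin{align}
e=e_{\rm K}+e_{\rm P},\qquad
{\bf Q}=c^2\hat\rho\,{\bf v}=c^2({\bf j}-\rho{\bf v}),\qquad
\hat\mu=\frac{c^2\hat\rho+e_{\rm K}+(2u-1)e_{\rm P}}{\rho}.
\end{align}
Thus $Q'=0$ to this order. The linear equations $\hat\rho=-\rho\,\partial_t\phi/c^2$ and $\partial_t^2\phi=c^2\nabla^2\phi$ give
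\begin{align}
\mu'=\frac{1-u}{\rho}(e_{\rm K}-e_{\rm P})
=-\frac{1-u}{4c^2}\left(\partial_t^2-c^2\nabla^2\right)\phi^2 .
\end{align}
For the scattering of a thermal phonon of momentum $k\sim T/c$, this total derivative is smaller than $e/\rho$ by a factor of order $(q/k)^2$. It disappears in the kinetic limit and has to be retained when $cq\gtrsim T$.

\begin{thebibliography}{99}
\bibitem{GN} J. Gavoret and P. Nozi\`eres, Ann. Phys. (N.Y.) {\bf 28}, 349 (1964).
\bibitem{Watabe} S. Watabe, {\it Strong connection between single-particle and density excitations in Bose--Einstein condensates}, arXiv:2003.10813 (2020).
\bibitem{GC} A. Griffin and T. H. Cheung, Phys. Rev. A {\bf 7}, 2086 (1973).
\bibitem{SK} P. Sz\'epfalusy and I. Kondor, Ann. Phys. (N.Y.) {\bf 82}, 1 (1974).
\bibitem{HM} P. C. Hohenberg and P. C. Martin, Ann. Phys. (N.Y.) {\bf 34}, 291 (1965).
\bibitem{ANG} E. Arahata, T. Nikuni, and A. Griffin, {\it Single-particle spectral density of a Bose gas in the two-fluid hydrodynamic regime}, arXiv:1108.2382 (2011).
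\bibitem{Abraham} B. M. Abraham, Y. Eckstein, J. B. Ketterson, M. Kuchnir, and P. R. Roach, Phys. Rev. A {\bf 1}, 250 (1970).
\bibitem{NN} Yu. A. Nepomnyashchii and A. A. Nepomnyashchii, Sov. Phys. JETP {\bf 48}, 493 (1978).
\bibitem{Mori} H. Mori, Prog. Theor. Phys. {\bf 33}, 423 (1965).
\bibitem{Forster} D. Forster, {\it Hydrodynamic Fluctuations, Broken Symmetry, and Correlation Functions} (Benjamin, Reading, 1975).
\bibitem{Josephson} B. D. Josephson, Phys. Lett. {\bf 21}, 608 (1966).
\bibitem{Khalatnikov} I. M. Khalatnikov, {\it An Introduction to the Theory of Superfluidity} (Benjamin, New York, 1965).
\bibitem{Wagner} H. Wagner, Z. Phys. {\bf 195}, 273 (1966).
\bibitem{Stringari} S. Stringari, Phys. Rev. B {\bf 46}, 2974 (1992); {\it Sum rules and Bose--Einstein condensation}, arXiv:cond-mat/9311024.
\bibitem{Hu} H. Hu, E. Taylor, X.-J. Liu, S. Stringari, and A. Griffin, {\it Second sound and the density response function in uniform superfluid atomic gases}, arXiv:1001.0772 (2010), Eqs.~(12)--(18).
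\bibitem{AK} A. F. Andreev and I. M. Khalatnikov, Sov. Phys. JETP {\bf 17}, 1384 (1963).
\bibitem{DP} J. Derezi\'nski and L. Pettinari, {\it Damping of phonons in Bose gas at low temperatures}, arXiv:2602.07701 (2026).
\bibitem{Braby} M. Braby, J. Chao, and T. Sch\"afer, {\it Thermal conductivity of color-flavor locked quark matter}, arXiv:0909.4236 (2009).
\bibitem{Escobedo} M. A. Escobedo, M. Mannarelli, and C. Manuel, {\it Bulk viscosities for cold Fermi superfluids close to the unitary limit}, arXiv:0904.3023 (2009).
\bibitem{MT} A. Minguzzi and M. P. Tosi, J. Phys.: Condens. Matter {\bf 9}, 10211 (1997).
\end{thebibliography}

\end{document}
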